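\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\dout}{\partial_{\mathrm{out}}}
\newcommand{\dfree}{\partial_{\mathrm{free}}}
\newcommand{\dplus}{\partial_+}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\pr}{\mathrm{pr}}

\title{Higher string topology operations from shortest paths}
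\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Godin} Godin showed that the homology of a closed oriented $d$-manifold and the homology of its free loop space form an open-closed homological conformal field theory of degree $d$. We give a short proof. A map on the incoming boundary of a surface is spread over the surface along shortest paths to the rest of the boundary. The obstruction to doing so continuously is a section of a vector bundle, and the string operation is the cap product with its localized Euler class. No combinatorial model of moduli space is used.
\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented smooth manifold of dimension $d$, and let $LM$ be its free loop space. Chas and Sullivan \cite{CS} found a Batalin--Vilkovisky structure on $H_*LM$. Cohen and Jones \cite{CJ} described its product by a Thom collapse, and Cohen and Godin \cite{CG} obtained operations from surfaces of any genus. Godin \cite{Godin} then constructed operations from families of surfaces and showed that they are compatible with gluing.

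Her proof replaces surfaces by fat graphs, chooses a Thom collapse for each graph, and makes these choices coherent over a category of graphs. Kupers \cite{Kupers} gave a second construction using radial slit configurations. Bianchi \cite{Bianchi} constructed a chain-level theory for Poincar\'e duality spaces, using an $\infty$-category of graph cobordisms and a theorem of Barkan and Steinebrunner. Barkan, Steinebrunner and Zhang \cite{BSZ} extend open field theories to open-closed ones by means of arc complexes and embedding calculus.

The proof in this paper works directly on a bundle of surfaces. The operation of the whole bundle comes from one cap product, so there are no higher coherences to arrange.

\subsection{Main result and examples}\label{sub:main}

An \emph{open-closed cobordism} is a compact oriented surface $S$ with corners. Its boundary consists of two disjoint parameterized $1$-manifolds $\din S$ and $\dout S$, and of a cobordism $\dfree S$ between their boundaries. We write
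\[
A=\din S,\qquad \dplus S=\dout S\cup\dfree S .
\]
All cobordisms have \emph{positive boundary}: every component meets $\dplus S$. By Lefschetz duality this gives $H^2(S,A)=0$. The group $\Mod(S)$ consists of the isotopy classes of orientation-preserving diffeomorphisms that fix $\din S$ and $\dout S$ pointwise.

For a real vector space $W$, let $\oo(W)=H_*(W,W\setminus 0;\Z)$. This is a copy of $\Z$ in degree $\dim W$, and tensor products of such graded lines obey the Koszul sign rule. The homology and cohomology of surfaces have real coefficients unless we say otherwise. The twisting $\det(\chi_S)^{\otimes d}$ of \cite{Godin} is the graded local system
\[
\cL_S=\oo\bigl(H^1(S,A)\otimes\R^d\bigr)^{-1}\otimes\oo\bigl(H^0(S,A)\otimes\R^d\bigr)
\]
on $B\Mod(S)$. Suppose that $S=S_1\#S_2$ is glued along $\dout S_1=\din S_2=A_2$. The triple $(S,S_1,A)$ has the exact sequence
\begin{equation}\label{eq:six}
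\begin{split}
0\to H^0(S_2,A_2)\to{}& H^0(S,A)\to H^0(S_1,A)\\
&\xrightarrow{\ \delta\ } H^1(S_2,A_2)\to H^1(S,A)\to H^1(S_1,A)\to 0 .
\end{split}
\end{equation}
Cancelling a complement of $\ker\delta$ against its image gives the gluing isomorphism $\cL_{S_2}\otimes\cL_{S_1}\cong\cL_S$, which is associative \cite{KM}. Together with the homomorphism $\Mod(S_2)\times\Mod(S_1)\to\Mod(S)$, it defines a composition $y_2\circ y_1$ of twisted homology classes.

Let $M^X$ be the space of continuous maps $X\to M$. If $X$ consists of $p$ circles and $q$ intervals, then $M^X\simeq LM^p\times M^q$. The homology of mapping spaces and parameter spaces has coefficients in a fixed commutative ring.

\begin{theorem}[Godin]\label{thm:main}
The pair $(H_*LM,H_*M)$ is an open-closed homological conformal field theory of degree $d$ with positive boundary. That is, there are degree-preserving maps
\[
\mu_S\colon H_*\bigl(B\Mod(S);\cL_S\bigr)\otimes H_*\bigl(M^{\din S}\bigr)\longrightarrow H_*\bigl(M^{\dout S}\bigr),
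\]
natural for diffeomorphisms of cobordisms, including those that permute boundary components, with the following properties.
\begin{enumerate}
\item The class of a point for a cylinder $X\times[0,1]$ acts as the identity.
\item Disjoint union of cobordisms corresponds to the cross product of operations.
\item $\mu_{S_1\#S_2}\bigl((y_2\circ y_1)\otimes x\bigr)=\mu_{S_2}\bigl(y_2\otimes\mu_{S_1}(y_1\otimes x)\bigr)$.
\end{enumerate}
\end{theorem}

The monoidal structure is the cross product. Over a field it identifies $H_*(M^X)$ with $(H_*LM)^{\otimes p}\otimes(H_*M)^{\otimes q}$. The basic operations are the expected ones, up to the choice of generators.

\begin{example}\label{ex:closed}
The generator of $H_1$ for the closed cylinder acts by the BV operator $\Delta$. The pair of pants gives the Chas--Sullivan product.
\end{example}

\begin{example}\label{ex:open}
A disc with no incoming boundary gives the fundamental class $[M]$. The disc with two incoming intervals and one outgoing interval gives the intersection product. The annulus from an interval to a circle gives the cap product with the Euler class of $M$, followed by the inclusion of constant loops. The annulus from a circle to an interval gives evaluation at the base point.
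\end{example}

\begin{remark}
We prove the theorem by a new construction. Apart from these examples, we do not compare the individual operations with those of \cite{Godin} or \cite{Bianchi}.
\end{remark}

\subsection{Tools and methods}

In section \ref{sec:comb} we \emph{comb} a family of surfaces by disjoint paths from $A$ to $\dplus S$. Shortest paths provide a combing, every combing deforms to this one, and combings glue by concatenation.

In section \ref{sec:euler} we try to extend a map $\gamma\colon A\to M\subset\R^N$ over $S$ so that it is constant along these paths and locally constant elsewhere. The obstruction is a class $s\in H^1(S,A)\otimes\R^N$. Near its zeros, $s$ points along a subbundle of rank $d\cdot\dim H^1(S,A)$, so it has a localized Euler class. Section \ref{sec:ops} defines the operations by capping with this class. Section \ref{sec:glue} derives the gluing formula from the multiplicativity of Thom classes. The appendix contains the two facts about Euler classes that we need.

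Several ingredients have precedents. Combings are a point-set version of the weighted arc families of Kaufmann, Livernet and Penner \cite{KLP}, and of the flow lines along which Sullivan pushes loops in \cite{Sullivan}. Bowditch and Epstein \cite{BE} used shortest paths to obtain canonical decompositions of surfaces. The deformation in proposition \ref{prop:comb} is modelled on Hatcher's flow \cite{Hatcher}.

Hingston and Wahl \cite{HW} define the loop product by a cap product and a retraction. Closest to our construction is the work of Drummond-Cole, Poirier and Rounds \cite{DPR}, who cap with one relative class over a space of string diagrams. They patch that class together cell by cell and leave composition aside. Our use of an obstruction bundle follows the theory of excess intersections \cite{Fulton}.

\section{Combings}\label{sec:comb}

This section introduces the only auxiliary choice on the surfaces and shows that it is unique up to deformation.

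\subsection{Families and combings}

Let $\Diff(S)$ be the group of orientation-preserving diffeomorphisms that fix collars of $\din S$ and $\dout S$ pointwise. A \emph{family} is a bundle $\cS\to B$ with fibre $S$ and structure group $\Diff(S)$ over a compact metrizable space. Each fibre contains canonical copies of $A$ and $\dout S$. For questions that are local in $B$, we trivialize the bundle and call every fibre $S$. Paths are continuous and carry the uniform topology. They are concatenated from left to right.

\begin{definition}
A \emph{combing} of $\cS$ is a compact set of paths in its fibres, called \emph{strands}, such that in each fibre:
\begin{enumerate}
\item every strand starts on $A$ and ends on $\dplus S$;
\item every point of $A$ is the start of at least one strand;
\item strands with different starting points are disjoint.
\end{enumerate}
\end{definition}

In a given fibre, let $\Lambda_a$ be the union of the strands starting at $a$, and let $\Lambda=\bigcup_a\Lambda_a$. These sets are compact, the $\Lambda_a$ are pairwise disjoint, and $\Lambda_a\cap A=\{a\}$. The operations will depend only on the sets $\Lambda_a$, so we identify combings for which these sets agree. Two combings are \emph{concordant} if they are the two ends of a combing of $\cS\times[0,1]\to B\times[0,1]$.

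\subsection{Existence and uniqueness}

Give the fibres Riemannian metrics, continuous in $b\in B$, for which $A$ is strictly convex and all corners are acute. To do so, fix such a metric on the collars and extend it by a partition of unity. Let $h$ be the fibrewise distance to $\dplus S$. A \emph{descent} from $x$ is a shortest path of constant speed from $x$ to $\dplus S$. By the Arzel\`a--Ascoli theorem, every point has a descent and the set of all descents is compact.

\begin{lemma}\label{lem:descent}
The points of a descent from $x$, other than $x$, lie off $A$ and satisfy $h<h(x)$. If two descents meet, then one contains the starting point of the other.
\end{lemma}

\begin{proof}
A nonconstant descent meets $\dplus S$ only at its end. Since $A$ is strictly convex, it is a geodesic that does not touch $A$ at an intermediate time. It cannot end at a corner, since it would make an acute angle with the free boundary there and could be shortened. So it ends off $A$, orthogonally to $\dplus S$. This proves the first claim.

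Suppose that two descents share a point $y$ which is the start of neither. If $y\in\dplus S$, both are normal to $\dplus S$ at $y$. Otherwise, following the first to $y$ and then the second gives a shortest path, which has no angle at $y$. In both cases the descents have the same direction at $y$. They are therefore segments of one geodesic with the same end, and the longer contains the shorter.
\end{proof}

\begin{proposition}\label{prop:comb}
The descents from the points of $A$ form a combing, and every combing is concordant to it.
\end{proposition}

\begin{proof}
The first claim follows from lemma \ref{lem:descent}. Now take any combing and fix $t_1>\max h$. We define strands over $(b,t)\in B\times[0,t_1]$. Take an old strand $c$ over $b$ and a time $\tau$ such that
\[
h(c(\tau))\le t,\qquad\text{and either}\quad \tau=0\quad\text{or}\quad h\ge t\ \text{ on }c([0,\tau]).
\]
A new strand is $c|_{[0,\tau]}$ followed by any descent $\sigma$ from $c(\tau)$. The conditions are closed, so the new strands form a compact set. The first time at which $h\circ c\le t$ is allowed, so every point of $A$ starts a new strand.

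Consider two new strands over $(b,t)$ with different starting points. Their first parts are disjoint and lie in $A\cup\{h\ge t\}$. By lemma \ref{lem:descent}, each descent avoids this set after leaving its starting point. So neither descent meets the first part of the other strand, and in particular neither contains the start of the other descent. By the same lemma, the two descents are disjoint.

At $t=0$ we recover the original sets $\Lambda_a$. At $t=t_1$ only $\tau=0$ is allowed, and we get the descents from $A$.
\end{proof}

\subsection{Gluing combings}\label{sub:gluecomb}

Let $\cS_1$ and $\cS_2$ be combed families over $B$ with $\dout S_1=A_2$. We comb $\cS_1\#\cS_2$ by two kinds of strands:
\begin{itemize}
\item the strands $c_1$ of $\cS_1$ that end on $\dfree S_1$;
\item all concatenations $c_1c_2$ of a strand of $\cS_1$ with a strand of $\cS_2$.
\end{itemize}
Both sets are compact. Disjoint strands of $\cS_1$ have different ends, so their continuations are disjoint. Also, $c_2$ meets $S_1$ only at its start. Hence this is a combing.

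With superscripts for the two pieces, we have
\begin{equation}\label{eq:lambda}
\Lambda_a\cap S_1=\Lambda^1_a,\qquad
\Lambda_a\cap S_2\subset\bigcup_{y\in\Lambda^1_a\cap A_2}\Lambda^2_y .
\end{equation}

\section{Construction of the Euler class}\label{sec:euler}

Fix a combed family and an embedding $M\subset\R^N$. In this section we construct a section of a vector bundle over $B\times M^A$ and study its zeros. A component of $S$ is \emph{attached} if it meets $A$, and \emph{detached} otherwise.

\subsection{Level paths}

A path in a fibre is \emph{level} if it meets $\Lambda_a$ for only finitely many $a$. Subpaths and concatenations of level paths are level, and so is every path in a detached component. Any point of an attached component is joined to $A$ by a level path: move towards $A$ until the first meeting with $\Lambda$, then run back along a strand.

Let $X$ be either $A$ or $\dplus S$. A \emph{tether} is a constant path in $X$, or a piece of a strand running from one of its points to its end on $X$. The tethers form a compact set.

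\begin{lemma}\label{lem:span}
Let $\alpha$ be a path with both ends on $X$. Then its class in $H_1(S,X;\Z)$ lies in the subgroup $G$ generated by the level paths of the form
\[
\theta^{-1}\,\alpha|_{[t,t']}\,\theta' ,
\]
where $t\le t'$ and $\theta,\theta'$ are tethers from $\alpha(t),\alpha(t')$.
\end{lemma}

\begin{proof}
The set $T=\alpha^{-1}(\Lambda\cup X)$ is closed and contains $0$ and $1$. For $t\in T$, choose a tether $\theta$ from $\alpha(t)$, and let $\phi(t)$ be the class of $\alpha|_{[0,t]}\,\theta$ modulo $G$. The generators with $t=t'$ show that $\phi(t)$ does not depend on $\theta$.

If $t_n\to t$ in $T$, then tethers from $\alpha(t_n)$ subconverge to a tether from $\alpha(t)$. Uniformly close paths with ends on $X$ are homologous, so $\phi$ is locally constant on $T$. If $(t,t')$ is a component of $[0,1]\setminus T$, then $\alpha|_{[t,t']}$ is level, so $\phi(t)=\phi(t')$. Hence $\phi$ extends to a locally constant function on $[0,1]$. Finally, $\phi(0)=0$ and $\phi(1)=[\alpha]$.
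\end{proof}

By a \emph{cycle} we mean a path with both ends on $A$, or a loop in a detached component. Cycles span $H_1(S,A)$.

\begin{corollary}\label{cor:basis}
Let $b_n\to b$ in $B$. After passing to a subsequence, there are cycles $\alpha_i^n\to\alpha_i$, for $1\le i\le k$, such that $\alpha_i^n$ is level over $b_n$ and the classes $[\alpha_i^n]=[\alpha_i]$ form a basis of $H_1(S,A)$.
\end{corollary}

\begin{proof}
Fix finitely many cycles that span $H_1(S,A)$. Those in detached components are always level. Apply lemma \ref{lem:span} to the others. Over each $b_n$ we obtain a basis of level cycles, drawn from a compact set of paths that does not depend on $n$. Pass to a convergent subsequence.
\end{proof}

\subsection{Extending along the strands}

We want to extend $\gamma\colon A\to M$ to a map that is constant on level paths. Such an extension need not exist, but there is always a candidate for its differential. For a function $f$ and a path $\beta$, write $\delta f(\beta)=f(\beta(1))-f(\beta(0))$.

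\begin{proposition}\label{prop:omega}
For $b\in B$ and a continuous map $\gamma\colon A\to\R^N$, there is a unique singular $1$-cocycle $\omega$ on $S$, with values in $\R^N$, that vanishes on level paths and restricts to $\delta\gamma$ on $A$.

Moreover, if $b_n\to b$ and $\beta$ is a limit of paths $\beta_n$ that are level over $b_n$, then $\omega$ vanishes on every subpath of $\beta$.
\end{proposition}

\begin{proof}
Let $\beta$ be any path. If it lies in an attached component, join its ends to $A$ by level paths and apply lemma \ref{lem:span}. In all cases we get an equation of singular chains
\begin{equation}\label{eq:chain}
\beta=(\text{a combination of level paths})+(\text{a boundary})+\zeta,
\end{equation}
where $\zeta$ is a $1$-chain in $A$. This proves uniqueness.

For existence we use intersection numbers. Prolong a strand $c$ at both ends through an exterior collar of $S$. Then $\beta\cdot c$ is defined whenever the ends of $\beta$ miss $c$, and it is locally constant in the pair $(\beta,c)$. For all but finitely many $a$, every strand $c$ from $a$ misses the level paths in \eqref{eq:chain} and the vertices of all simplices that occur there. With a suitable sign convention, and for $a$ not a corner, $\beta\cdot c=\zeta\cdot c$ is then the multiplicity with which $\zeta$ covers $a$.

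So there is a step function $n_\beta$ on $A$, unique up to finite sets, such that
\[
\beta\cdot c=n_\beta(a)\quad\text{for every strand $c$ from $a$, for all but finitely many $a$.}
\]
Extended linearly, $\beta\mapsto n_\beta$ vanishes on boundaries and on level paths. Put
\[
\omega(\beta)=\int_A n_\beta\,d\gamma ,
\]
which is a finite sum of increments of $\gamma$. This cocycle has the required properties.

For the last claim it suffices to treat $\beta$ itself, since subpaths of level paths are level. For $a$ outside a countable set, the strands from $a$ over each $b_n$ miss $\beta_n$, and every strand $c$ from $a$ over $b$ has $\beta\cdot c=n_\beta(a)$. Choose strands $c_n$ from $a$ over $b_n$. They subconverge to such a $c$, so $n_\beta(a)=\lim\beta_n\cdot c_n=0$. The step function $n_\beta$ therefore vanishes, and $\omega(\beta)=0$.
\end{proof}

A \emph{labelling} of the family assigns a point of $M$, continuously in $b$, to each detached component of each fibre. Fix a labelling. Put $P=B\times M^A$, and let $V$ be the flat vector bundle with fibre $H^1(S,A)$. For $z=(b,\gamma)\in P$, extend $\gamma$ arbitrarily to a function $\tilde\gamma\colon S\to\R^N$, and define
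\[
s(z)=[\delta\tilde\gamma-\omega]\ \in\ V\otimes\R^N=\mathrm{Hom}\bigl(H_1(S,A),\R^N\bigr).
\]
This does not depend on $\tilde\gamma$. Let $Z\subset P$ be the zero set of $s$.

We have $z\in Z$ exactly when $\omega=\delta u$ for a function $u\colon S\to\R^N$ that extends $\gamma$. There is then a unique such function $u_z$ that equals the labels on the detached components. It is constant on level paths. Every point of an attached component is joined to $A$ by a level path, so $u_z$ takes values in $M$.

\begin{lemma}\label{lem:cont}
The section $s$ is continuous, and $u_z(x)$ is jointly continuous in $z\in Z$ and $x\in S$.
\end{lemma}

\begin{proof}
Let $z_n=(b_n,\gamma_n)\to z=(b,\gamma)$. It suffices to prove each convergence along a subsequence. Take cycles as in corollary \ref{cor:basis}. Then
\begin{equation}\label{eq:chord}
s(z_n)(\alpha_i)=\gamma_n(\alpha_i^n(1))-\gamma_n(\alpha_i^n(0)),
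\end{equation}
where the right side is read as $0$ in a detached component. By the last claim of proposition \ref{prop:omega}, the same formula holds with $z$, $\gamma$ and $\alpha_i$. Hence $s(z_n)\to s(z)$.

Now let $z_n\in Z$ and $x_n\to x$. On detached components the claim is the continuity of the labels. Otherwise, choose a convergent sequence of paths from $x_n$ to $A$. Follow the $n$th path until it first meets $\Lambda$ over $b_n$, then follow a tether to a point $a_n\in A$. These level paths subconverge to a path from $x$ to $a=\lim a_n$, on which $\omega$ vanishes. So $u_{z_n}(x_n)=\gamma_n(a_n)\to\gamma(a)=u_z(x)$.
\end{proof}

\subsection{The obstruction bundle}

Fix $z\in Z$. The intersection pairing of $H_1(S,A)$ with $H_1(S,\dplus S)$ is perfect, and we use it to identify $V$ with $H_1(S,\dplus S)$. For $m\in M$, define two subspaces:
\begin{itemize}
\item $C_m\subset H_1(S,A)$ is spanned by the cycles on which $u_z\equiv m$;
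\item $V_m\subset V$ is spanned by the paths with ends on $\dplus S$ on which $u_z\equiv m$.
\end{itemize}
By lemma \ref{lem:span}, the $C_m$ span $H_1(S,A)$ and the $V_m$ span $V$. If $m\ne m'$, then $C_m$ and $V_{m'}$ pair to zero, because their generators are disjoint. Since the pairing is perfect, we get mutually dual decompositions
\[
H_1(S,A)=\bigoplus_m C_m,\qquad V=\bigoplus_m V_m .
\]
Define
\[
E_z=\bigoplus_m V_m\otimes T_mM\ \subset\ V\otimes\R^N .
\]
Oriented frames of the spaces $T_mM$ give an isomorphism
\begin{equation}\label{eq:orient}
\oo(E_z)\cong\oo(V\otimes\R^d),
\end{equation}
which does not depend on the frames.

\begin{proposition}\label{prop:E}
The spaces $E_z$ form a vector bundle over $Z$, and \eqref{eq:orient} is continuous. If points $z_n\notin Z$ converge to $z\in Z$, then every limit point of $s(z_n)/|s(z_n)|$ lies in $E_z$.
\end{proposition}

\begin{proof}
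Let $z_n\to z\in Z$, and take a subsequence and cycles as in corollary \ref{cor:basis}. By proposition \ref{prop:omega}, $u_z$ has a constant value $m_i$ on $\alpha_i$. Since the classes $[\alpha_i]\in C_{m_i}$ form a basis,
\[
E_z=\{\xi\ :\ \xi(\alpha_i)\in T_{m_i}M\text{ for all }i\}\cong\prod_i T_{m_i}M .
\]

Suppose that $z_n\in Z$. Then $E_{z_n}$ has the same description, with the same basis and with points $m_i^n\to m_i$. Choosing convergent oriented frames at these points proves the first claim.

Suppose that $z_n\notin Z$. By \eqref{eq:chord}, $s(z_n)(\alpha_i)$ is zero or is a chord of $M$ whose two ends tend to $m_i$. Its component normal to $T_{m_i}M$ is negligible compared with its length, and hence compared with $|s(z_n)|$. So every limit point $\xi$ has $\xi(\alpha_i)\in T_{m_i}M$ for all $i$.
\end{proof}

In the language of appendix \ref{app}, $E$ is an obstruction bundle for $s$. We obtain a localized Euler class of total degree zero,
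\[
e\in H^*\bigl(P,P\setminus Z;\ \oo(V\otimes\R^d)\bigr).
\]

\section{The string operations}\label{sec:ops}

We now cap with $e$ and restrict to the outgoing boundary. All maps below allow an extra graded local system $\cK$ pulled back from $B$, which we omit from the notation.

\subsection{The operation of a family}

Consider the map
\[
Z\to B\times M^{\dout S},\qquad z=(b,\gamma)\mapsto\bigl(b,u_z|_{\dout S}\bigr).
\]
It extends to a map $g$ over $B$ on a neighbourhood $U$ of $Z$: extend into $\R^N$ by Tietze's theorem, then retract a tubular neighbourhood onto $M$. Any two extensions are homotopic on a smaller neighbourhood, by straight lines followed by the same retraction. A labelled family therefore has an operation
\[
\nu\colon H_*\bigl(B\times M^A;\ \oo(V\otimes\R^d)^{-1}\bigr)\to H_*\bigl(B\times M^{\dout S}\bigr),
\qquad \nu(x)=g_*(e\cap x).
\]
All of its ingredients pull back along maps of bases, so $\nu$ is natural in $B$. By naturality over $B\times[0,1]$ and proposition \ref{prop:comb}, it does not depend on the combing.

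For an unlabelled family, let $p\colon\hat B\to B$ be the bundle whose fibre is the space of labellings of $S$. This fibre is a finite power of $M$, with orientation line $\oo(H^0(S,A)\otimes\R^d)$. The family pulled back to $\hat B$ has a tautological labelling. We define
\[
\mu=p_*\circ\nu\circ p^!\colon\ H_*\bigl(B\times M^A;\cL_S\bigr)\to H_*\bigl(B\times M^{\dout S}\bigr).
\]
Here $p^!$ is the usual homology transfer of a bundle of closed manifolds. It is natural in the base, composes for iterated bundles, and commutes with cap products by classes from the base. For a product bundle it is the cross product with the fundamental class of the fibre.

\subsection{Passing to mapping class groups}

We use the following classical result \cite{ES,Gramain}: the components of $\Diff(S)$ are contractible, unless $S$ has a component that is a disc or an annulus with entirely free boundary.

Let $S''$ be the union of these exceptional components. The group $\Mod(S'')$ is realized by permutations of components and flips of annuli, so $B\Diff(S)\to B\Mod(S)$ has a section. Thus every map $B\to B\Mod(S)$ from a finite complex comes from a family, and this family is unique away from $S''$. No strand enters $S''$. The construction therefore uses $S''$ only through the local systems $\pi_0(S'')$ and $H^1(S'')$, which are pulled back from $B\Mod(S)$. Hence $\mu$ depends only on the map $B\to B\Mod(S)$.

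\begin{definition}
Represent $y\in H_*(B\Mod(S);\cL_S)$ on a finite subcomplex $B$, and put
\[
\mu_S(y\otimes x)=\pr_*\,\mu(y\times x)\in H_*\bigl(M^{\dout S}\bigr).
\]
\end{definition}

By naturality in $B$, this is well defined. It is natural for diffeomorphisms, since these carry combings to combings.

Comb a cylinder $X\times[0,1]$ by its vertical segments. Then $V=0$, $e=1$ and $u_z(x,t)=\gamma(x)$, which proves property 1 of theorem \ref{thm:main}. For a disjoint union of families over a product base, the data $s$, $E$, $g$ and $\hat B$ are products. Property 2 then follows from lemma \ref{lem:product}.

\subsection{The basic operations}

We verify examples \ref{ex:closed} and \ref{ex:open}.

The Dehn twist of the closed cylinder is the monodromy of the family over $S^1$ in which the outgoing parameterization rotates once. With the vertical combing, $g$ is the rotation action on $LM$. So the operation is $\Delta$.

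Comb the pair of pants by two bands, each joining an incoming circle, cut at its base point, to an arc of the outgoing circle. A level path joins the two base points and generates $H_1(S,A)$. Thus $s=\gamma_2(0)-\gamma_1(0)$ and $Z=LM\times_MLM$. The class $e$ is pulled back from the Thom class of the diagonal of $M$. On $Z$, the map $g$ is concatenation up to reparameterization. This is the description of the Chas--Sullivan product in \cite{CJ,HW}.

A disc with no incoming boundary has $V=0$, and the transfer produces $[M]$. If $A$ consists of intervals, we may restrict to locally constant $\gamma$, for which $\omega=0$. The disc with two incoming intervals then has $s=m_2-m_1$ on $M\times M$, which gives the intersection product. The annulus from an interval to a circle has $s=0$ and $E=TM$, which gives the Euler class.

Finally, the annulus from a circle to an interval has $V=0$. So $u_z$ extends every loop over the annulus, and its restriction to the outgoing interval is homotopic to evaluation at the base point, continuously in the loop.

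\section{Gluing the operations}\label{sec:glue}

It remains to prove property 3. Let $\cS_1$ and $\cS_2$ be composable families over the same base $B$, and put $\cS=\cS_1\#\cS_2$. We will show that
\begin{equation}\label{eq:glue}
\mu=\mu_2\circ\mu_1 .
\end{equation}
Property 3 follows by taking $B=B_2\times B_1$ and using naturality in the base.

\subsection{Gluing along attached components}

\begin{proposition}\label{prop:glue}
Equation \eqref{eq:glue} holds if every component of $S_1$ that meets $\dout S_1$ is attached.
\end{proposition}

\begin{proof}
The detached components of $S$ are exactly those of $S_1$ and those of $S_2$. So $\hat B=\hat B_1\times_B\hat B_2$, and \eqref{eq:six} gives a short exact sequence
\begin{equation}\label{eq:short}
0\to V_2\to V\to V_1\to0 ,
\end{equation}
where $V_j=H^1(S_j,\din S_j)$. The operations $\nu_j$ commute with pushforwards and transfers in the base, because their ingredients are pulled back from it. It therefore suffices to prove $\nu=\nu_2\nu_1$ for labelled families.

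Use the glued combing of section \ref{sub:gluecomb}. By \eqref{eq:lambda}, level paths of $S_1$ and of $S_2$ are level in $S$. The uniqueness in proposition \ref{prop:omega} now has two consequences.
\begin{enumerate}
\item We have $\omega|_{S_1}=\omega_1$. Hence $s$ projects to $s_1$.
\item Let $z\in Z_1$, with extension $u_1$. Then $\omega|_{S_2}$ is the cocycle $\omega_2$ of $u_1|_{A_2}$. Choosing $\tilde\gamma=u_1$ on $S_1$ shows that $s(z)$ is the image of $s_2(g_1(z))$ in \eqref{eq:short}.
\end{enumerate}
Thus $Z=Z_1\cap g_1^{-1}(Z_2)$. At a point of $Z$, the map $u_z$ restricts to the extensions $u_1$ and $u_2$ on the two pieces. So near $Z$ we may take $g=g_2g_1$.

The first map of \eqref{eq:short} is induced by the inclusion $(S_2,\dplus S_2)\subset(S,\dplus S)$. The second is dual to the map induced by $(S_1,A)\subset(S,A)$. Both therefore respect the decompositions by $m\in M$. Tensoring the $m$th summands with $T_mM$ gives an exact sequence
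\[
0\to g_1^*E_2\to E\to E_1\to0
\]
over $Z$, compatible with the orientations \eqref{eq:orient}. Lemma \ref{lem:product}, applied on the domain of $g_1$, gives $e=g_1^*e_2\cup e_1$. Hence
\[
\nu(x)=g_{2*}g_{1*}\bigl(g_1^*e_2\cap(e_1\cap x)\bigr)
=g_{2*}\bigl(e_2\cap g_{1*}(e_1\cap x)\bigr)=\nu_2\nu_1(x).\qedhere
\]
\end{proof}

\subsection{Removing a disc}

Suppose that the structure group of a family $\cS$ fixes a neighbourhood of a disc $D$ in the interior of $S$. Remove the interior of $D$ and declare $\partial D$ incoming. This gives a family $\cS^\circ$. The triple $(S,A\cup D,A)$ gives the gluing isomorphism $\cL_S\cong\cL_{S^\circ}\otimes\oo(\R^d)$. Let $\iota$ be the cross product with $[M]$, placed on $\partial D$ as a family of constant loops. It preserves degree if we let it absorb the factor $\oo(\R^d)$.

\begin{lemma}\label{lem:disc}
We have $\mu=\mu^\circ\circ\iota$.
\end{lemma}

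\begin{proof}
Comb $\cS^\circ$. The strands that start on $A$ miss $D$ and form a combing of $\cS$. Consider an input consisting of $\gamma$ on $A$ and a constant $m\in M$ on $\partial D$. Level paths of $S^\circ$ are level in $S$, and so are paths in $D$. By uniqueness, $\omega^\circ=\omega|_{S^\circ}$.

Suppose first that $D$ lies in a detached component of $S$. Then $V^\circ=V$ and $\hat B=\hat B^\circ\times M$. If $m$ is regarded as the label of this component, the data $s$, $u$ and $E$ of the two families coincide. The transfer for the extra factor $M$ is the cross product with $[M]$, so the claim follows.

Suppose now that $D$ lies in an attached component. Then $\hat B=\hat B^\circ$, so we may work with labelled families. The triple gives an exact sequence
\[
0\to H^0(D)=\R\xrightarrow{\ \delta\ }V^\circ\to V\to0 ,
\]
and $s^\circ$ projects to $s$. Shrinking $U$, extend $z\mapsto u_z(D)$ from $Z$ to a map $v\colon U\to M$. For $z\in Z$, take $\tilde\gamma$ to be $m$ on $D$ and $u_z$ elsewhere. This shows that
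\[
s^\circ(z,m)=\delta\bigl(m-v(z)\bigr).
\]
So the zeros of $s^\circ$ in $U\times M$ are the points $(z,v(z))$ with $z\in Z$. At such a point $u^\circ=u_z|_{S^\circ}$, so we may use $g\circ\pr$ as the outgoing map, where $\pr\colon U\times M\to U$.

At these points $V^\circ\to V$ respects the decompositions, since it is induced by the inclusion $(S^\circ,\dplus S)\subset(S,\dplus S)$. Also $\delta(1)\in V^\circ_m$, because it vanishes on cycles with no end on $\partial D$. We get an exact sequence
\[
0\to T_mM\to E^\circ\to E\to0 .
\]
The section $(m',m)\mapsto m-m'$ over $M\times M$ has the obstruction bundle $TM$ along the diagonal. Let $e_\Delta$ be its Euler class. Lemma \ref{lem:product} gives
\[
e^\circ=(v\times\mathrm{id})^*e_\Delta\cup\pr^*e .
\]
The derivative of $m\mapsto m-m'$ at $m'$ is the identity of $T_{m'}M$. So $e_\Delta$ evaluates to $1$ on every fibre $\{m'\}\times M$, and therefore
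\[
\pr_*\bigl((v\times\mathrm{id})^*e_\Delta\cap(y\times[M])\bigr)=y
\qquad\text{for all }y\in H_*(U).
\]
On coefficients this cancels $H^0(D)\otimes\R^d$ against its image under $\delta$, as the gluing isomorphism does. Taking $y=e\cap x$ and applying $g_*$ gives $\nu^\circ(\iota x)=\nu(x)$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of theorem \ref{thm:main}]
Only \eqref{eq:glue} is left. In each detached component of $S_1$ that meets $\dout S_1$, choose a disc $D_i$ in the outgoing collar. Remove these discs to obtain families $\cS_1^\circ$ and $\cS^\circ=\cS_1^\circ\#\cS_2$. Proposition \ref{prop:glue} applies to this gluing.

Let $\iota$ insert one copy of $[M]$ for each disc. Applying lemma \ref{lem:disc} repeatedly, to $\cS$ and to $\cS_1$, gives
\[
\mu=\mu^\circ\iota=\mu_2\,\mu_1^\circ\,\iota=\mu_2\,\mu_1 .
\]
The identifications of coefficients agree by the associativity of the gluing isomorphisms, applied to $A\subset A\cup\bigcup_iD_i\subset S_1\subset S$.
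\end{proof}

\appendix
\section{Localized Euler classes}\label{app}

Let $W$ be a vector bundle over a metrizable space $P$, and let $s$ be a section with zero set $Z$. A subbundle $E\subset W|_Z$ is an \emph{obstruction bundle} for $s$ if, whenever points $z_n\notin Z$ converge to $z\in Z$, every limit point of $s(z_n)/|s(z_n)|$ lies in $E_z$. Suppose that we are also given a graded local system $\cO$ on $P$ and an isomorphism $\oo(E)\cong\cO|_Z$.

Choose an idempotent endomorphism $\Pi$ of $W$ near $Z$ whose image over $Z$ is $E$. For example, extend the orthogonal projection to a self-adjoint endomorphism and take a spectral projection. The isomorphism of orientation lines extends to $\operatorname{im}\Pi$ near $Z$, uniquely after shrinking the neighbourhood.

\begin{lemma}\label{lem:euler}
Near $Z$, the section $\Pi s$ of $\operatorname{im}\Pi$ vanishes only on $Z$. It pulls the Thom class back to a class
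\[
e(s)\in H^*(P,P\setminus Z;\cO)
\]
that does not depend on $\Pi$ and is natural for maps into $P$.
\end{lemma}

\begin{proof}
Let $L_t$, for $t\in[0,1]$, be a continuous family of endomorphisms of $W$ near $Z$, each equal to the identity on $E$. We claim that on some neighbourhood of $Z$, every $L_ts$ vanishes only on $Z$. Otherwise there are points $z_n\notin Z$ converging to some $z\in Z$, and times $t_n\to t$, with $L_{t_n}s(z_n)=0$. A limit point of $s(z_n)/|s(z_n)|$ is then a unit vector of $E_z$ killed by $L_t$, which is impossible.

Taking $L_t=\Pi$ proves the first claim, and excision defines $e(s)$. Let $\Pi'$ be a second choice. Near $Z$, the map $\Pi$ restricts to an isomorphism $\operatorname{im}\Pi'\to\operatorname{im}\Pi$ that is the identity over $Z$. The family $L_t=(1-t)\Pi+t\Pi\Pi'$ gives a homotopy from $\Pi s$ to $\Pi\Pi's$ with zero set $Z$ throughout. So the two classes agree. Obstruction bundles and idempotents pull back, which gives naturality.
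\end{proof}

The class $e(s)$ has total degree zero. For every neighbourhood $U$ of $Z$, excision and the cap product give a degree-preserving map
\[
e(s)\cap-\ \colon\ H_*(P;\cO^{-1}\otimes\cK)\to H_*(U,U\setminus Z;\cO^{-1}\otimes\cK)\to H_*(U;\cK).
\]
These maps are compatible with shrinking $U$.

\begin{lemma}\label{lem:product}
Let $0\to W_2\to W\to W_1\to0$ be an exact sequence of vector bundles over $P$. Let $s_2,s,s_1$ be sections with zero sets $Z_2,Z,Z_1$ and obstruction bundles $E_2,E,E_1$. Assume that $s$ projects to $s_1$ and that $s=s_2$ on $Z_1$, so that $Z=Z_1\cap Z_2$. Assume also that the sequence restricts over $Z$ to an exact sequence
\[
0\to E_2\to E\to E_1\to0
\]
that is compatible with an isomorphism $\cO\cong\cO_2\otimes\cO_1$. Then $e(s)=e(s_2)\cup e(s_1)$.
\end{lemma}

\begin{proof}
Over $Z$, choose a splitting of $W\to W_1$ that carries $E_1$ into $E$, and extend it over $P$. Then $W=W_2\oplus W_1$, and $E=E_2\oplus E_1$ over $Z$. Write $s=(s',s_1)$, so that $s'=s_2$ on $Z_1$. We may use $\Pi=\Pi_2\oplus\Pi_1$.

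Near $Z$, consider the sections
\[
\bigl((1-t)\,\Pi_2s'+t\,\Pi_2s_2,\ \Pi_1s_1\bigr),\qquad t\in[0,1].
\]
The second entry vanishes only on $Z_1$. There the first entry equals $\Pi_2s_2$, which vanishes only on $Z_2$. So $\Pi s$ is homotopic to $(\Pi_2s_2,\Pi_1s_1)$ through sections with zero set $Z$. The result follows because the Thom class of a direct sum is the product of the Thom classes.
\end{proof}

\end{document}
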